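\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\sH}{\mathsf H}
\newcommand{\A}[1]{\textbf{(#1)}}

\begin{document}

\title[The critical exponent for SDEs with integral path-functionals]{The critical H\"older exponent for weak uniqueness of SDEs with coefficients depending on integral path-functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multi-dimensional stochastic differential equations whose coefficients depend on the state $X_t$ and on a path-functional $A_t=y_0+\int_0^tF(s,X_s,A_s)ds$. The integrand is only Borel in the state, so that occupation times of arbitrary sets are allowed, and no condition of H\"ormander type is imposed. The diffusion matrix is uniformly elliptic, twice differentiable in the state and $\alpha$-H\"older in the functional. We prove that the critical exponent for weak uniqueness is $3-2\sqrt2$. Above it, the equation is weakly well posed in every dimension and from every starting point. Below it, uniqueness fails for a scalar equation whose volatility depends only on time and on one occupation time. For every $\alpha>0$, smoothing the diffusion matrix still selects a single Markov solution.
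\end{abstract}

\maketitle

\section{Introduction}

This paper deals with uniqueness in law for the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x_0+\int_0^tb(s,X_s,A_s)\,ds+\int_0^t\sigma(s,X_s,A_s)\,dW_s,\qquad A_t=y_0+\int_0^tF(s,X_s,A_s)\,ds,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion, the \emph{state} $X$ takes values in $\R^d$ and the \emph{memory} $A$ takes values in $\R^n$. Occupation times, running integrals, exponentially weighted averages and the position in a stochastic Hamiltonian system are all memories of this kind. No noise acts on $A$, so the uniqueness theorem of Stroock and Varadhan \cite{SV} does not apply even when $\sigma$ is uniformly elliptic. We ask how regular $\sigma$ has to be in the memory when nothing is known about the way $F$ transmits the noise.

Our starting point is the work of Frikha and Li \cite{FL}. They extended the parametrix argument of Bass and Perkins \cite{BP} to pairs $(X,A)$ with a singular law, and obtained weak uniqueness for scalar equations with H\"older coefficients depending on the local time or on the running maximum. Occupation times and running averages are also among the functionals that motivate their work. Their method requires derivative estimates for the joint density of Brownian motion and the functional, and these are not available for a general $F$. For \eqref{sde}, weak uniqueness with H\"older or continuous $\sigma$ is known under a weak H\"ormander condition, that is, when suitable derivatives of $F$ are non-degenerate: see Menozzi \cite{M11,M18}, Brunick \cite{Br}, Priola \cite{Pr}, and Chaudru de Raynal and Menozzi \cite{CM}. The integrand of an occupation time satisfies no such condition.

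Without structural assumptions, the closest result known to us is that of Kulik and Scheutzow \cite{KS}. They prove weak uniqueness for non-degenerate delay equations whose diffusion coefficient is H\"older of order greater than $1/2$ for the uniform norm on paths. An occupation time is not even continuous for that norm. The results of Le Bris and Lions \cite{LL} and Figalli \cite{Fi} on degenerate Fokker--Planck equations require Sobolev regularity of the coefficients and concern solutions with bounded densities. Equations involving the whole occupation measure are studied by Tissot-Daguette \cite{TD} under Lipschitz assumptions.

We determine the critical exponent when $F$ is an arbitrary bounded Borel function of time and state, Lipschitz in the memory, and the diffusion matrix is $\mathcal C^2$ in the state. It does not depend on the dimensions and equals
\[
\alpha_c=3-2\sqrt2=0.1715\ldots
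\]
Theorem \ref{thm:main} gives weak existence and uniqueness when $\sigma$ is $\alpha$-H\"older in the memory with $\alpha>\alpha_c$. Theorem \ref{thm:counter} gives, for each $\alpha<\alpha_c$, a counterexample of the form $dX_t=\sigma(t,A_t)dW_t$ in dimension one, where $A$ is an occupation time. Theorem \ref{thm:select} shows that for every $\alpha>0$ exactly one solution arises as a limit of regularized equations. Below $\alpha_c$ the martingale problem may therefore have solutions that no such regularization detects.

The method uses no proxy density. We observe the memory at resolution $\delta$ and measure how much it reveals about the state by a truncated Fisher information, of size $\delta^{-\gamma}$ say. An entropy inequality shows that this quantity can only be large if it is fed by the oscillations of $\sigma$ at a finer resolution $\delta^u$, $u\ge1$. Their contribution is essentially at most $\delta^{\alpha u-1}$, because $F$ is bounded. It is also at most $\delta^{2\alpha u-\gamma u}$, by the Fisher information bound at the finer resolution. Both quantities can reach $\delta^{-\gamma}$ only if
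\[
\gamma^2-(1+\alpha)\gamma+2\alpha\le0,
\]
and this is impossible when $\alpha_c<\alpha\le1$. The counterexample realizes the double root $\gamma=2-\sqrt2$, $u=1+\sqrt2$ at $\alpha=\alpha_c$ by an infinite cascade of scales.

Several ideas are borrowed. Entropy and Fisher information estimates for Fokker--Planck equations are developed by Bogachev, R\"ockner and Shaposhnikov \cite{BRS}. Our smoothing and commutator estimates follow the pattern of DiPerna and Lions \cite{DL} and of Constantin, E and Titi \cite{CET}. The counterexample is a convex integration scheme for a linear equation, in the spirit of Modena and Sz\'ekelyhidi \cite{MS}. Bru\'e, Colombo and De Lellis \cite{BCD} and L\"u and R\"ockner \cite{LR} combined such schemes with the superposition principle to obtain non-uniqueness for ODEs and SDEs with singular drifts. Here all coefficients are bounded.

\subsection*{Notations}
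The symbols $\nabla$, $\dv$ and $\partial_i$ act on the state variable $x$, and repeated indices are summed. Derivatives and convolutions in the memory variable are written $\nabla_z$ and $*$. The distance to the origin in a torus is denoted by $|y|$. We write $U\lesssim V$ if $U\le CV$, and $U\asymp V$ if $U\lesssim V\lesssim U$. Unless stated otherwise, $C$ depends only on the dimensions, the time horizon, the period of the torus and the parameters $K,\alpha,\eps$ introduced below.

\section{A general framework for weak uniqueness}

\subsection{Assumptions and main results}\label{sec:ass}
The coefficients are Borel, $\sigma$ is a $d\times d$ matrix and $a=\frac12\sigma\sigma^*$. We assume that, for some $K\ge1$ and $\alpha\in(0,1]$, the following conditions hold for all $t,x,y,y'$.
\begin{itemize}
\item[\A{UE}] $K^{-1}\mathrm{Id}\le a(t,x,y)\le K\,\mathrm{Id}$.
\item[\A{R-$\alpha$}] $a$ is $\mathcal C^2$ in $x$ with $|\nabla a|+|\nabla^2a|\le K$, and $|a(t,x,y)-a(t,x,y')|\le K|y-y'|^\alpha$.
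\item[\A{B}] $|b|+|F|\le K$, and $|F(t,x,y)-F(t,x,y')|\le K|y-y'|$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume \A{UE}, \A{R-$\alpha$} and \A{B} with $\alpha>3-2\sqrt2$. For every initial time and initial point, \eqref{sde} has a weak solution, and it is unique in law. The pair $(X,A)$ is a strong Markov process.
\end{theorem}

A \emph{regularization} of $a$ is a sequence $(a^j)$ that converges uniformly to $a$, satisfies \A{UE} and \A{R-$\alpha$} with a constant independent of $j$, and is such that each $a^j$ is Lipschitz in $y$, uniformly in $(t,x)$. Mollification in $y$ gives an example. Theorem \ref{thm:main} applies to each $a^j$.

\begin{theorem}\label{thm:select}
Assume \A{UE}, \A{R-$\alpha$} and \A{B} with any $\alpha>0$, and let $b=0$. For every initial time and initial point, the laws of the solutions associated with a regularization converge weakly to a solution of \eqref{sde}. The limit does not depend on the regularization. The limits form a Markov family that is weakly continuous in the initial point.
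\end{theorem}

We begin with some standard reductions. Decreasing $\alpha$ if necessary, we assume $\alpha<1/2$. Compose the coefficients with smooth periodic maps of $x$ and of $y$ that equal the identity on a large cube. This preserves the assumptions, with another $K$. By localization \cite[Section 10.1]{SV}, it suffices to prove Theorem \ref{thm:main} for periodic coefficients, and by Girsanov's theorem we may take $b=0$. From now on we work on a torus $\T^d\times\T^n$ and start at time $0$.

Krylov's estimate \cite[Chapter 2]{K80}, summed over successive exit times from unit balls, gives for every solution
\begin{equation}\label{krylov}
dt\,\P(X_t\in dx)=m(t,x)\,dt\,dx,\qquad \|m\|_{L^{p_0}((0,T)\times\T^d)}\lesssim1,\qquad p_0=1+1/d.
\end{equation}
This yields the usual compactness property \cite[Section 2.6]{K80}. Suppose that $(a^j,F^j)$ satisfy the assumptions uniformly, that $a^j\to a$ uniformly, that $\sup_y|F^j-F|\to0$ in $L^{d+1}$, and that the initial points converge. Then the laws of the corresponding solutions are tight, and each limit point solves \eqref{sde}. Indeed, \eqref{krylov} passes to the limit and allows one to replace $F$ by a continuous function, up to a uniformly small error. Weak existence follows by mollifying $F$ in $x$ and using \cite[Theorem 6.1.7]{SV}.

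\subsection{A perturbation formula}
Let $P_s$ be the Poisson kernel of $\T^n$. It is an even probability density, $P_s*P_u=P_{s+u}$, and for $0<s\le4$ and $j=1,2$,
\begin{equation}\label{poisson}
P_s(y)\asymp s\,(s+|y|)^{-n-1},\qquad |\nabla_y^jP_s(y)|\lesssim (s+|y|)^{-j}P_s(y).
\end{equation}
Fix $T>0$ and a weak solution, and let $\mu_t$ be the law of $(X_t,A_t)$. Set $Q_\tau=(0,\tau)\times\T^d\times\T^n$ and $Q=Q_T$. Norms and integrals are taken over $Q$ unless another domain or a variable of integration is indicated. By \eqref{krylov} we can write $dt\,\mu_t=dt\,dx\,\mu_{t,x}(dy)$, where $\mu_{t,x}$ has mass $m(t,x)$. We put
\[
\rho_s(t,x,z)=\int P_s(z-y)\,\mu_{t,x}(dy),\qquad 0<s\le1 .
\]
Fix $\eps\in(0,\alpha/8)$, let $q=(d+1)(n+2)/\eps$, and let $p\in(1,p_0)$ be the conjugate exponent of $q$. By \eqref{krylov} and \eqref{poisson},
\begin{equation}\label{apriori}
\|\rho_s\|_1=T,\qquad \|\rho_s\|_p\lesssim s^{-\eps},\qquad\|\rho_s\|_{p_0}\lesssim s^{-n}.
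\end{equation}
We define the \emph{truncated Fisher information}
\[
I(s,N)=\sup\Big\{\int(\dv g-|g|^2)\rho_s:\ g\in L^q(Q;\R^d),\ \|\nabla g\|_q\le N\Big\},\qquad J(N)=1+I(1/N,N).
\]
Without the constraint on $\nabla g$, the supremum would formally be $\frac14\int|\nabla\rho_s|^2/\rho_s$. The function $I$ is non-negative and non-decreasing in $N$. It is non-increasing in $s$, as one sees by replacing $g$ with $P_u*g$ and using Jensen's inequality. Together with \eqref{apriori}, this gives
\begin{equation}\label{mono}
1+I(s,N)\le J(\max(N,1/s)),\qquad J(N)\lesssim N^{1+\eps}\quad(N\ge1).
\end{equation}

Given $N\ge2$, we set $\delta=1/N$ and, for $k\ge0$,
\begin{gather}
s_k=2^{-k}\delta,\qquad \omega_k=s_k^\alpha+N^{-1/2}s_k^{\alpha/2},\qquad I_k=1+I(s_k,N/\omega_k),\nonumber\\
e_k=\min\{Ns_k^{\alpha-\eps},\ s_k^\alpha+\omega_k^2I_k\},\qquad E(N)=\Big(\sum_{k\ge0}\sqrt{e_k}\Big)^2.\label{defE}
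\end{gather}
Note that $1/N\le E(N)<\infty$. Let $a_\delta$ be the mollification of $a$ in the memory variable at scale $\delta$, by a smooth non-negative kernel with compact support. For a bounded vector field $B$ on $Q$, write
\[
\D_Bw=\partial_tw-\partial_i\partial_j(a_\delta^{ij}w)-\dv(Bw).
\]
Finally, let
\[
H(t,x,z)=\int(\nabla_yP_\delta)(z-y)\cdot\big(F(t,x,y)-F(t,x,z)\big)\,\mu_{t,x}(dy).
\]
By \A{B} and \eqref{poisson}, the integrand is bounded by $CP_\delta(z-y)$. In particular $|H|\lesssim\rho_\delta$.

The next result says that $\rho_\delta$ almost solves the Fokker--Planck equation with matrix $a_\delta$, and that $E(N)$ controls all the errors. It is proved in the Appendix.

\begin{prop}\label{prop:pert}
There exist a bounded vector field $B$ and functions $w,h\in L^p(Q)$, with $\nabla_zw\in L^p(Q)$, such that in the sense of distributions
\begin{equation}\label{weq}
\D_Bw=-F\cdot\nabla_zw-H+h,\qquad w(0)=\delta_{x_0}\otimes P_\delta(\cdot-y_0),
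\end{equation}
and
\begin{equation}\label{west}
N\|\rho_\delta-w\|_p+\|h\|_p+\int|B|^2|w|\lesssim N^\eps E(N).
\end{equation}
\end{prop}

\subsection{Weak uniqueness}
We apply the entropy inequality of Lemma \ref{lem:entropy} to \eqref{weq} twice. Each time the transport term is handled by the following identity, valid for scalar or vector-valued $w$ and any Lipschitz function $\Psi$ of class $\mathcal C^1$:
\begin{equation}\label{transport}
-\int_{Q_\tau}D\Psi(w)\cdot(F\cdot\nabla_zw)=\int_{Q_\tau}\Psi(w)\dv_zF .
\end{equation}
It needs no regularity of $F$ in $(t,x)$.

\begin{prop}\label{prop:rec}
For $N\ge2$ one has $J(N)\lesssim N^{2\eps}(1+E(N))$.
\end{prop}

\begin{proof}
Write $E=E(N)$. By \eqref{apriori} and $p<p_0$, there is a constant $C_1$ such that $M=N^{C_1}$ satisfies $\|\rho_\delta\I_{\{\rho_\delta>M\}}\|_p\lesssim N^{-2}$. Let $v$ be the projection of $w$ onto $[N^{-2},M]$. Then
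\[
\|\rho_\delta-v\|_p\lesssim N^{-2}+N^{\eps-1}E .
\]
Choose $\Psi\in\mathcal C^2(\R)$ with $\Psi(0)=\Psi'(0)=0$, whose second derivative is supported in $[N^{-2}/2,2M]$ and satisfies $0\le\Psi''(r)\le1/r$ there, with $\Psi''(r)=1/r$ on $[N^{-2},M]$. Its Lipschitz constant is $O(\log N)$. Lemma \ref{lem:entropy}, \eqref{transport} and \eqref{west} give
\[
\int\frac{|\nabla v|^2}{v}\lesssim\int(1+|B|^2)|w|+\big(1+\|w\|_1+\|H\|_1+\|h\|_1\big)\log N\lesssim(1+N^\eps E)\log N .
\]
The claim follows from Lemma \ref{lem:fisher}(ii).
\end{proof}

We call a solution \emph{regular} if $M_*:=\sup_{N\ge1}N^{-\alpha/4}J(N)$ is finite. Since $N\le1/s_k$, we have $\omega_k\le2s_k^{\alpha/2}$ and $N/\omega_k\le s_k^{-2}$. For a regular solution, \eqref{mono} thus gives $e_k\lesssim M_*s_k^{\alpha/2}$, and
\begin{equation}\label{Esmall}
E(N)\lesssim M_*N^{-\alpha/2}.
\end{equation}

\begin{prop}\label{prop:comp}
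For any $\alpha>0$, two regular solutions with the same initial point have the same one-dimensional marginals on $[0,T]$.
\end{prop}

\begin{proof}
We mark the objects attached to the second solution with a prime. For $\eta\in(0,1)$ and $v=(r,r')\in\R^2$, let
\[
\Psi(v)=\big((r-r')^2+\eta^2|v|^2+\eta^2\big)^{1/2}.
\]
This function is convex, and direct computation gives
\begin{gather*}
|r-r'|\le\Psi\le|r-r'|+\eta(1+|v|),\qquad |D\Psi|\le3,\qquad|\partial_r\Psi+\partial_{r'}\Psi|\le2\eta,\\
D^2\Psi(v)[v,v]\le\eta,\qquad D^2\Psi(v)[\xi,\xi]\le3|\xi|^2/\Psi(v)\le3|\xi|^2/(\eta|v|).
\end{gather*}
Apply Lemma \ref{lem:entropy} to $(w,w')$. The initial term is $O(\eta)$. The vectors $V_i$ of that lemma are $c^i(w,w')+(B^iw,B'^iw')$ with $c^i$ bounded, so
\[
D^2\Psi[V_i,V_i]\lesssim\eta+\eta^{-1}\big(|B|^2|w|+|B'|^2|w'|\big).
\]
Moreover $|D\Psi\cdot(H,H')|\lesssim|H-H'|+\eta|H'|$. Since $H$ is linear in the law,
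\[
\|H-H'\|_{L^1(Q_\tau)}\lesssim U(\tau):=\int_0^\tau\|\mu_t-\mu'_t\|_{TV}\,dt .
\]
By \eqref{west} and \eqref{Esmall}, all the errors in Proposition \ref{prop:pert} tend to zero as $N\to\infty$. Using \eqref{transport}, we obtain for almost every $\tau$
\[
\|(w-w')(\tau)\|_{L^1(\T^d\times\T^n)}\lesssim\|w-w'\|_{L^1(Q_\tau)}+U(\tau)+\eta+\eta^{-1}o(1),
\]
where $o(1)$ is uniform in $\tau$. Convolution with $P_\delta$ contracts total variation, and total variation is weakly lower semicontinuous. Hence $\|w-w'\|_{L^1(Q_\tau)}\to U(\tau)$ for each $\tau$. Integrate the last display over $(0,\tau_0)$, then let $N\to\infty$ and $\eta\to0$. This gives $U(\tau_0)\lesssim\int_0^{\tau_0}U(\tau)d\tau$, so $U=0$ by Gronwall's lemma. Weak continuity in time concludes the proof.
\end{proof}

The critical exponent enters in the next step.

\begin{prop}\label{prop:boot}
Let $\alpha\in(\alpha_c,1/2)$ and $\gamma_0\in(0,1)$. If $\eps$ is small enough, depending only on $\alpha$ and $\gamma_0$, then every weak solution satisfies $\sup_{N\ge1}N^{-\gamma_0}J(N)<\infty$.
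\end{prop}

\begin{proof}
Let $\gamma=\limsup_{N\to\infty}\log J(N)/\log N$. By \eqref{mono}, $0\le\gamma\le3/2$. Fix $\gamma'>\gamma$ and write $s_k=N^{-u}$ with $u\ge1$. In this proof the constants may depend on the solution and on $\gamma'$.

The indices with $u>1/\alpha$ contribute $O(N^{\eps/(2\alpha)})$ to $\sum\sqrt{e_k}$, by the first entry of the minimum in \eqref{defE}. There are $O(\log N)$ other indices. For them $s_k^\alpha\le\omega_k\le2s_k^\alpha$, and \eqref{mono} yields
\[
e_k\lesssim\min\big\{N^{1-\alpha u+\eps/\alpha},\ 1+N^{\gamma'\max(u,1+\alpha u)-2\alpha u}\big\}.
\]
Insert these bounds in Proposition \ref{prop:rec} and let $\gamma'\downarrow\gamma$. We obtain
\begin{equation}\label{fix}
\gamma\le(2+1/\alpha)\eps+\max(0,\Theta(\gamma)),
\end{equation}
where
\[
\Theta(\gamma)=\max_{1\le u\le1/\alpha}\min\big\{1-\alpha u,\ \gamma\max(u,1+\alpha u)-2\alpha u\big\}.
\]

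We claim that $\Theta(\gamma)<\gamma$ for every $\gamma\in(0,3/2]$. Otherwise both entries of the minimum are at least $\gamma$ for some $u$. Since $\gamma(1+\alpha u)-2\alpha u<\gamma$, this forces $(\gamma-2\alpha)u\ge\gamma$ and $\alpha u\le1-\gamma$. Hence $(\gamma-2\alpha)(1-\gamma)\ge\alpha\gamma$, that is,
\[
\gamma^2-(1+\alpha)\gamma+2\alpha\le0 .
\]
This is impossible, because the discriminant $\alpha^2-6\alpha+1$ is negative for $\alpha_c<\alpha<1/2$.

By continuity, $\gamma-\max(0,\Theta(\gamma))$ has a positive minimum on $[\gamma_0,3/2]$, and this minimum does not depend on $\eps$. For small $\eps$, \eqref{fix} therefore forces $\gamma<\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence was obtained in Section \ref{sec:ass}. By Proposition \ref{prop:boot} with $\gamma_0=\alpha/4$, every solution is regular. By Proposition \ref{prop:comp}, its marginals on the torus are determined by its initial point. The period may be replaced by any of its multiples, so the marginals in $\R^{d+n}$ are determined as well. This holds for all initial times and points. Uniqueness in law and the strong Markov property follow from \cite[Theorems 6.2.2 and 6.2.3]{SV}.
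\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:select}]
Making the coefficients periodic changes the laws on $[0,T]$ by at most the probability of leaving a large cube, which is small uniformly in $j$. We may thus assume that they are periodic.

Each $a^j$ satisfies \A{R-$\frac14$}, with a constant depending on $j$, and $1/4>\alpha_c$. Choose $\eps<\alpha/8$ so small that Proposition \ref{prop:boot} applies with exponent $1/4$ and $\gamma_0=\alpha/4$. The definition of $J$ does not involve the H\"older exponent, so the solution associated with $a^j$ has $M_*<\infty$. Now use Proposition \ref{prop:rec} and \eqref{Esmall} with the exponent $\alpha$. They give
\[
N^{-\alpha/4}J(N)\le C+CM_*N^{-\alpha/2},\qquad N\ge2,
\]
with $C$ independent of $j$ and of the initial point. For $N$ larger than a fixed $N_0$, the last term is at most $M_*/2$. For $N\le N_0$ we use \eqref{mono}. Hence $M_*$ is bounded uniformly in $j$ and in the initial point.

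Take initial points converging to $(x_0,y_0)$. Each limit point of the corresponding laws solves \eqref{sde}. By \eqref{apriori}, for fixed $s$ the functions $\rho_s$ converge weakly in $L^{p_0}$ along the subsequence. Since $\dv g-|g|^2\in L^{d+1}$ for every $g$ in the definition of $I$, the limit is regular. By Proposition \ref{prop:comp}, applied with all multiples of the period, all limit points have the same marginals, whatever the regularization.

Consequently the transition operators associated with $a^j$, applied to a bounded continuous function, converge locally uniformly to continuous limits. The Markov property and tightness then give convergence of the finite-dimensional distributions and of the laws, together with the stated properties of the limit.
\end{proof}

\section{Two examples}

\subsection{A diffusion process and its occupation times}
Taking indicator functions for the components of $F$ gives the following result.

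\begin{corol}
Let $D_1,\dots,D_n$ be Borel subsets of $\R_+\times\R^d$, and let $A^i_t=\int_0^t\I_{D_i}(s,X_s)ds$. If $b$ is bounded and Borel, and \A{UE} and \A{R-$\alpha$} hold with $\alpha>3-2\sqrt2$, then the equation
\[
dX_t=b(t,X_t,A_t)\,dt+\sigma(t,X_t,A_t)\,dW_t
\]
has a weak solution from every initial point, unique in law.
\end{corol}

Here the law of $A_t$ may have atoms or be carried by a hyperplane, and the proof does not need to identify it. Note also that the reduction to periodic coefficients only uses their values on bounded sets. The uniqueness part of Theorem \ref{thm:main} therefore holds when the assumptions are only satisfied locally. It applies to running integrals $\int_0^tF(s,X_s)ds$ with $F$ locally bounded, and to Hamiltonian systems and Kolmogorov chains with locally Lipschitz drift, without any non-degeneracy of the links.

\subsection{A volatility depending on one occupation time}
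The exponent cannot be lowered, even in the simplest case of the corollary. The proof of the following theorem is given in the Appendix.

\begin{theorem}\label{thm:counter}
Let $0<\alpha<3-2\sqrt2$. There exist a Borel set $D\subset\R_+\times\R$ and a Borel function $\sigma:\R_+\times\R\to[1,2]$, which is $\alpha$-H\"older in its second variable uniformly in time, such that the scalar equation
\[
X_t=\int_0^t\sigma(s,A_s)\,dW_s,\qquad A_t=\int_0^t\I_D(s,X_s)\,ds
\]
has two weak solutions with different laws.
\end{theorem}

By Theorem \ref{thm:select}, at least one of these two solutions is not the limit of any regularization.

\section{Conclusion}
For elliptic equations that are $\mathcal C^2$ in the state and depend on an arbitrary integral functional, weak uniqueness holds above the H\"older exponent $3-2\sqrt2$ and can fail below it. A canonical Markov solution exists for all positive exponents.

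We do not know what happens at $\alpha=\alpha_c$, nor the critical exponent when $F$ is Lipschitz in the state. Our results do not contain those of \cite{FL} or \cite{KS}: these allow H\"older dependence on the state, and they cover functionals, such as the running maximum, that are not of the form \eqref{sde}.

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:pert}}
Write $\rho=\rho_\delta$, $E=E(N)$ and $\|u\|_{\star}=\|u\|_p+\delta\|\nabla_zu\|_p$. We often omit the variables $(t,x)$. It\^o's formula applied to $\varphi(t,X_t)P_\delta(z-A_t)$ gives
\begin{equation}\label{rhoeq}
\D_0\rho=\partial_i\partial_jR^{ij}-F\cdot\nabla_z\rho-H,\qquad\rho(0)=\delta_{x_0}\otimes P_\delta(\cdot-y_0),
\end{equation}
where
\[
R(z)=\int f(z,y)\,\mu_{t,x}(dy),\qquad f(z,y)=P_\delta(z-y)\big(a(y)-a_\delta(z)\big).
\]

\medskip\noindent\emph{Step 1: dyadic decomposition of $R$.}
With convolutions in the variable $y$, put $f_0=P_\delta*f$ and $f_k=(P_{s_k}-P_{3s_k})*f$ for $k\ge1$. Since $(P_s-P_{3s})*P_s=P_{2s}-P_{4s}$, a telescoping sum gives
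\begin{equation}\label{Rsum}
R(z)=\sum_{k\ge0}\int f_k(z,y)\,\rho_{s_k}(y)\,dy .
\end{equation}
Let $G(y)=P_\delta(y)(1+|y|/\delta)^\alpha$. As $2\alpha<1$, the integrals of $G$ and $G^2/P_\delta$ over $\T^n$ are $O(1)$. Also $\delta|\nabla_yG|\lesssim G$. We claim that
\begin{equation}\label{fk}
|f_k|+\delta|\nabla_zf_k|\lesssim s_k^\alpha G(z-y),\qquad|\nabla f_k|+\delta|\nabla_z\nabla f_k|\lesssim s_k^{\alpha/2}G(z-y).
\end{equation}

By \A{R-$\alpha$} and the inequality $\|\nabla u\|_\infty^2\lesssim\|u\|_\infty\|\nabla^2u\|_\infty$, the function $\nabla a$ is $\alpha/2$-H\"older in $y$. Put $\Delta=\delta+|z-y|$. Let $\gamma=\alpha$ for the functions $f,\delta\nabla_zf$, and $\gamma=\alpha/2$ for $\nabla f,\delta\nabla_z\nabla f$. The entries of these four functions are sums of terms $\phi(y)=\pi(z-y)c(y)$. Here $\pi$ is $P_\delta$ or $\delta$ times a first derivative of $P_\delta$, and $c$ is $\gamma$-H\"older with $|c(y)|\lesssim\Delta^\gamma$. We have
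\begin{equation}\label{incr}
|\phi(y')-\phi(y)|\lesssim|y-y'|^\gamma\big(P_\delta(z-y)+P_\delta(z-y')\big).
\end{equation}
To see this, write the difference as $\pi(z-y')(c(y')-c(y))+(\pi(z-y')-\pi(z-y))c(y)$. For the second term, use the derivative bounds in \eqref{poisson} if $|y-y'|\le\Delta/2$, and $|c(y)|\lesssim|y-y'|^\gamma$ otherwise. Next, for $s\le\delta$,
\begin{equation}\label{conv}
\int P_s(y-y')\,|y-y'|^\gamma P_\delta(z-y')\,dy'\lesssim s^\gamma G(z-y).
\end{equation}
Indeed, the region $|y-y'|\le\Delta/2$ contributes $O(s^\gamma P_\delta(z-y))$. Its complement contributes $O(s\Delta^{\gamma-n-1})$, and $s\Delta^{\gamma-n-1}\asymp(s/\delta)\Delta^\gamma P_\delta(z-y)$.

The kernel $P_s-P_{3s}$ has integral zero and is bounded by $CP_s$, so \eqref{incr} and \eqref{conv} prove \eqref{fk} for $k\ge1$. For $k=0$, use $|\phi(y)|\lesssim\Delta^\gamma P_\delta(z-y)$ and \eqref{conv} with $s=\delta$ and with $y,z$ exchanged.

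\medskip\noindent\emph{Step 2: a drift and a remainder.}
Let $\mathcal K$ be the set of $k$ for which the minimum defining $e_k$ equals its second entry. For $k\in\mathcal K$, Lemma \ref{lem:fisher}(i) gives
\[
\partial_j\rho_{s_k}=\rho_{s_k}B_k^j+\partial_lr_k^{jl},\qquad\int|B_k|^2\rho_{s_k}\lesssim I_k,\qquad\|r_k\|_p\lesssim\omega_kI_k/N .
\]
By \eqref{Rsum} and the product rule, $\partial_jR^{ij}=\beta^i+\Gamma^i+\partial_lS^{il}$, where
\begin{gather*}
\beta^i=\sum_{k\in\mathcal K}\int\big(f_k^{ij}B_k^j+\partial_jf_k^{ij}\big)\rho_{s_k}\,dy,\qquad
\Gamma^i=-\sum_{k\in\mathcal K}\int(\partial_lf_k^{ij})\,r_k^{jl}\,dy,\\
S^{il}=\sum_{k\in\mathcal K}\int f_k^{ij}r_k^{jl}\,dy+\sum_{k\notin\mathcal K}\int f_k^{il}\rho_{s_k}\,dy .
\end{gather*}
Young's inequality, \eqref{fk} and \eqref{apriori} give
\begin{equation}\label{SG}
N\|S\|_\star+\sqrt N\,\|\Gamma\|_\star\lesssim\sum_{k\in\mathcal K}\omega_k^2I_k+\sum_{k\notin\mathcal K}Ns_k^{\alpha-\eps}\le E .
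\end{equation}
To control $\beta$, set
\[
\beta^*=\sum_{k\in\mathcal K}G*\big((s_k^\alpha|B_k|+s_k^{\alpha/2})\rho_{s_k}\big).
\]
Then $|\beta|+\delta|\nabla_z\beta|+\delta|\nabla_z\beta^*|\lesssim\beta^*$, and also $\delta|\nabla_z\rho|\lesssim\rho$. For $s\le\delta$ and any function $u$, the Cauchy--Schwarz inequality and $P_\delta*\rho_s\lesssim\rho$ yield
\[
|G*(u\rho_s)|^2\lesssim\rho\cdot\big((G^2/P_\delta)*(u^2\rho_s)\big).
\]
Therefore $\phi:=\beta^*/\sqrt\rho$ satisfies $\|\phi\|_2\lesssim\sum\sqrt{e_k}=\sqrt E$. Here and below, all quotients are set to zero where $m(t,x)=0$.

Let $\chi:\R_+\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
B=\chi\Big(\frac{\beta^*}{\sqrt N\rho}\Big)\frac\beta\rho,\qquad\beta'=\beta-\rho B .
\]
Then
\begin{equation}\label{Best}
|B|+\delta|\nabla_zB|\lesssim\sqrt N,\qquad\int|B|^2\rho\lesssim E .
\end{equation}
With $\vartheta=\eps/(n+2)$, we also have
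\[
|\beta'|+\delta|\nabla_z\beta'|\lesssim\sqrt\rho\,\phi\,\I_{\{\phi>\sqrt{N\rho}\}}\le N^{\vartheta-1/2}\rho^\vartheta\phi^{2-2\vartheta}.
\]
Since $1/p=\vartheta/p_0+1-\vartheta$, H\"older's inequality, \eqref{apriori} and $E\ge1/N$ give
\begin{equation}\label{bp}
\sqrt N\,\|\beta'\|_\star\lesssim N^{(n+1)\vartheta}E^{1-\vartheta}\le N^\eps E .
\end{equation}

\medskip\noindent\emph{Step 3: removal of the remainder.}
By \eqref{Best}, Lemma \ref{lem:par} applies for each $z$ with $\lambda=C_2N$, where $C_2$ is a large constant. Let $\xi$ solve
\[
\D_B\xi+\lambda\xi=\partial_i\partial_lS^{il}+\dv(\Gamma+\beta'),\qquad\xi(0)=0 .
\]
By \eqref{SG} and \eqref{bp}, $\|\xi\|_p\lesssim N^{\eps-1}E$. Denote by $\Delta_v$ the increment from $z$ to $z+v$. The function $\Delta_v\xi$ solves the equation with coefficients taken at $z+v$, and with data
\[
\Delta_vS+(\Delta_va_\delta)\,\xi\quad\text{and}\quad\Delta_v(\Gamma+\beta')+(\Delta_vB)\,\xi
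\]
in place of $S$ and $\Gamma+\beta'$. We have $|\Delta_va_\delta|\lesssim|v|/\delta$ and $|\Delta_vB|\lesssim\sqrt N|v|/\delta$. The same lemma therefore gives $\|\xi\|_\star\lesssim N^{\eps-1}E$.

Put $w=\rho-\xi$ and $h=\lambda\xi-F\cdot\nabla_z\xi$. Then \eqref{weq} follows from \eqref{rhoeq}. Since $F$ is bounded and $N\delta=1$, we have $\|h\|_p\lesssim N\|\xi\|_\star$. Finally $\int|B|^2|w|\lesssim\int|B|^2\rho+N\|\xi\|_p$. This proves \eqref{west}.\qed

\subsection{Proof of Theorem \ref{thm:counter}}
On the torus $(\R/2\pi\mathbb Z)^2$, we construct coefficients for which the Fokker--Planck equation
\begin{equation}\label{fp}
\partial_t\rho+F(t,x)\,\partial_y\rho=a(t,y)\,\partial_x^2\rho
\end{equation}
has a non-zero bounded solution with zero initial value. In this subsection, constants depend only on $\alpha$.

\medskip\noindent\emph{Step 1: parameters.}
Fix an integer $L$ with $\alpha(L-1)\ge2$. The integer $\lambda_0$ will be taken large. Set
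\[
\lambda_{k+1}=\lceil\lambda_k^{1+\sqrt2}\rceil,\qquad\kappa_k=\lceil\lambda_k^{1-1/\sqrt2}\rceil,\qquad\eta_k=\lambda_k^{1-\sqrt2},\qquad\theta_k=\lambda_k^{-\alpha}.
\]
Then $L\kappa_k<\kappa_{k+1}/2$, $L\lambda_k<\lambda_{k+1}/2$, and
\begin{equation}\label{scales}
\kappa_k^2/\lambda_k\asymp\lambda_k/\kappa_{k+1}^2\asymp\eta_k\asymp\lambda_{k+1}^{-\alpha_c}.
\end{equation}
Since $\alpha<\alpha_c$, the numbers $\varrho_{k+1}=\eta_k/\theta_{k+1}+\theta_{k+1}$ have a sum that tends to zero as $\lambda_0\to\infty$.

Let $\|u\|=\sum|\hat u(m,n)|$, where $(m,n)\in\mathbb Z^2$ now denotes the frequency in $(x,y)$, and let $\sH_t=e^{t\partial_x^2}$. This norm dominates the supremum norm. It is not increased by $\sH_t$ for $t\ge0$, by multiplication by a cosine, or by deleting Fourier modes. Let $\cP(\kappa,\lambda)$ be the space of real trigonometric polynomials with frequencies $|m|\le L\kappa$ and $|n|\le L\lambda$. We call a polynomial \emph{$\kappa$-fast in $x$} if all its frequencies satisfy $|m|\ge\kappa/2$, and we define \emph{$\lambda$-fast in $y$} in the same way.

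In Steps 2 and 3 we fix $k$, drop the index $k$, and replace the index $k+1$ by a prime. We let $\tau\in[\kappa'^{-2},2\kappa'^{-2}]$. For $0\le t\le3\tau$, the inverse $\sH_{-t}$ has norm $O(1)$ on $\cP(\kappa',\lambda')$.

\medskip\noindent\emph{Step 2: two elementary evolutions.}

\begin{lem}\label{lem:two}
Let $\|u\|\le1$, and consider \eqref{fp} on $[0,\tau]$ in one of the following two cases.
\begin{itemize}
\item[(a)] $(a,F)=(1,\cos\kappa'x)$, $u,g\in\cP(\kappa,\lambda)$, $g$ is $\lambda$-fast in $y$, and $\|g\|\lesssim\eta^2$.
\item[(b)] $(a,F)=(1+\theta'\cos\lambda'y,0)$, $u,g\in\cP(\kappa',\lambda)$, $g$ is $\kappa'$-fast in $x$, and $\|g\|\lesssim\eta$.
\end{itemize}
Then there are polynomials $w,z$ such that the solution started from $u+w$ satisfies
\[
\|\rho(\tau)-(\sH_\tau u+g+z)\|\lesssim\theta'^{\,L-1},\qquad\sup_{t\le\tau}\|\rho(t)-\sH_tu\|\lesssim\varrho'.
\]
In case (a), $w,z\in\cP(\kappa',\lambda)$ are $\kappa'$-fast in $x$, and $\|w\|+\|z\|\lesssim\eta$. In case (b), $w,z\in\cP(\kappa',\lambda')$ are $\lambda'$-fast in $y$, and $\|w\|+\|z\|\lesssim\varrho'$.
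\end{lem}

\begin{proof}
Let $\mathcal U$ be the solution operator at time $\tau$, and let $e=e^{i(mx+ny)}$ be a mode of the space containing $u$. In case (a), put $c=\cos\kappa'x$ and $\varsigma=|n|\tau\lesssim\eta$. In case (b), put $c=\cos\lambda'y$ and $\varsigma=\theta'm^2\tau\lesssim\theta'$.

Expand $\mathcal U$ around $\sH_\tau$ by iterating Duhamel's formula. On $e$ and on $ce$, the term of order $j$ contains $j$ multiplications by $c$ and has norm at most $\varsigma^j/j!$. Hence $\mathcal Ue$ and $\mathcal U(ce)$ only contain $e$ and its shifts by multiples of the frequency of $c$.

The first order term of $\mathcal Ue$ has no component on $e$, so the coefficient of $e$ in $\mathcal Ue$ is $e^{-m^2\tau}+O(\varsigma^2)$. The coefficient of $e$ in $\mathcal U(ce)$ is, up to $O(\varsigma^2)$,
\[
-\frac{in}4\int_0^\tau e^{-m^2(\tau-s)}\big(e^{-(m+\kappa')^2s}+e^{-(m-\kappa')^2s}\big)ds\quad\text{in case (a)},\qquad-\frac\varsigma2\,e^{-m^2\tau}\quad\text{in case (b)}.
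\]
In both cases its modulus is $\asymp\varsigma$. We can thus choose $w=cw_0$, mode by mode, so that the unshifted part of $\mathcal U(u+w)$ is exactly $\sH_\tau u+g$, with
\[
|\hat w_0|\lesssim|\hat g|/\varsigma+\varsigma|\hat u| .
\]
When $\varsigma=0$ we have $\hat g=0$, and we take $\hat w_0=0$. The function $w_0$ is real by conjugation symmetry. On the spectrum of $g$ we have $\varsigma\asymp\eta$ in case (a), by \eqref{scales}, and $\varsigma\asymp\theta'$ in case (b). This gives the bounds on $w$.

Let $z$ consist of the modes of $\mathcal U(u+w)$ that are shifted by between $1$ and $L-1$ multiples of the frequency of $c$. The bounds on $z$ and on $\rho(t)-\sH_tu$ follow from the expansion. The remaining modes come from terms of order at least $L-1$, and $\eta\lesssim\theta'$.
\end{proof}

\medskip\noindent\emph{Step 3: the iteration.}
We construct coefficients $(a_k,F_k)$ and functions $\rho_k$ that solve \eqref{fp}, except for finitely many jumps in time and finitely many \emph{gaps of level $k$}. Such a gap is an interval $[t_0,t_0+\ell]$, with $\kappa_k^{-2}\le\ell\le2\kappa_k^{-2}$, on which $(a_k,F_k)=(1,0)$ and
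\[
\rho_k(t_0+t)=\sH_tu+\frac t\ell\,g,\qquad u,g\in\cP(\kappa_k,\lambda_k),\quad\|g\|\le1,\quad g\text{ is $\lambda_k$-fast in }y .
\]
We call $g$ the \emph{increment} of the gap. We will maintain $\sup_t\|\rho_k(t)\|\le1/3$. At level $0$ there is one gap, namely $[0,\kappa_0^{-2}]$, with $u=0$ and $g=\frac14\cos\lambda_0y$. After it, $\rho_0=g$ and $(a_0,F_0)=(1,0)$.

To pass to level $k+1$ we only modify the gaps. Divide each gap into $\lfloor\ell\kappa'^2/7\rfloor$ equal cycles, and each cycle into seven slots of equal length $\tau\in[\kappa'^{-2},2\kappa'^{-2}]$.

We first describe a move that takes three slots. It leads from $v\in\cP(\kappa',\lambda)$ to $\sH_{3\tau}v+g'$, for any $g'\in\cP(\kappa',\lambda)$ that is $\kappa'$-fast in $x$ and satisfies $\|g'\|\lesssim\eta$. Apply Lemma \ref{lem:two}(b) to the pair $(\sH_\tau v,\sH_{-\tau}g')$, obtaining $w$ and $z$.
\begin{itemize}
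\item The first slot is a gap of level $k+1$, starting from $v$, with increment $w$.
\item On the second slot we use the coefficients of case (b) and the exact solution. At its end we jump to $\sH_{2\tau}v+\sH_{-\tau}g'+z$.
\item The third slot is a gap of level $k+1$ with increment $-\sH_\tau z$. It ends at $\sH_{3\tau}v+g'$.
\end{itemize}

Now consider a cycle starting at $t_0+t$, and let $u_0=\rho_k(t_0+t)$. The value of $\rho_k$ at the end of the cycle is $\sH_{7\tau}u_0+g_0$, where
\[
g_0=\frac{7\tau}\ell\,g+\frac t\ell\,(g-\sH_{7\tau}g),\qquad\|g_0\|\lesssim\tau\kappa^2\asymp\eta^2 .
\]
Apply Lemma \ref{lem:two}(a) to the pair $(\sH_{3\tau}u_0,\sH_{-3\tau}g_0)$, obtaining new polynomials $w$ and $z$.
\begin{itemize}
\item On the first three slots we make the move with $v=u_0$ and $g'=w$.
\item On the fourth slot, called a \emph{transport slot}, we use the coefficients of case (a) and the exact solution. At its end we jump to $\sH_{4\tau}u_0+\sH_{-3\tau}g_0+z$.
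\item On the last three slots we make the move with $g'=-\sH_{3\tau}z$. It ends at $\sH_{7\tau}u_0+g_0$, as required.
\end{itemize}

During the cycle, $\rho_{k+1}$ stays within $C\varrho'$ of the heat evolution of $u_0$. Hence
\[
\sup_t\|\rho_{k+1}(t)\|\le\tfrac14+C\sum_{j\le k+1}\varrho_j\le\tfrac13
\]
when $\lambda_0$ is large, and the induction continues. This step creates at most $\kappa'^2\lesssim\lambda'$ jumps, each of size $O(\lambda'^{-2})$. The sum of the sizes of all jumps, over all levels, is therefore $O(1/\lambda_1)$. The gaps of level $k$ have total length $(4/7)^k\kappa_0^{-2}$. On each of them,
\begin{equation}\label{source}
\partial_t\rho_k-\partial_x^2\rho_k=\frac{g-t\,\partial_x^2g}\ell=\partial_yG_k,\qquad\|G_k\|\lesssim\kappa_k^2/\lambda_k\longrightarrow0 .
\end{equation}
We set $G_k=0$ outside these gaps.

\medskip\noindent\emph{Step 4: passage to the limit.}
We first make $F$ take only the values $\pm1$ on the transport slots. On such a slot, with time counted from its left end, the solution for a bounded Borel $F$ is
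\[
\rho(t,x,y)=\mathbb E\,\rho\Big(0,\ x+\sqrt2W_t,\ y-\int_0^tF(t-s,x+\sqrt2W_s)\,ds\Big).
\]
Let $\psi$ be the $1$-periodic function equal to $2t-1$ on $[0,1)$. Replace $\cos\kappa'x$ by $\operatorname{sign}(\cos\kappa'x-\psi(Mt))$, with $\operatorname{sign}0=1$. Along each continuous path, the integral in the formula converges to its original value as $M\to\infty$, uniformly in $(t,x)$. For large $M$, the solution thus changes by at most $\lambda'^{-2}$ in supremum norm. We make this replacement on all transport slots. The total size of the jumps, now measured in supremum norm, is still $O(1/\lambda_1)$.

On each slot, and hence for all times, the evolution with coefficients $(a_k,F_k)$ is a contraction in supremum norm. Subtract from $\rho_k$ the solutions issued from each of its jumps. For large $\lambda_0$, we obtain a weak solution $\tilde\rho_k$ of
\[
\partial_t\tilde\rho_k+F_k\partial_y\tilde\rho_k-a_k\partial_x^2\tilde\rho_k=\partial_yG_k,\qquad\tilde\rho_k(0)=0,
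\]
such that $|\tilde\rho_k|\le\frac12$ everywhere and $|\tilde\rho_k-\frac14\cos\lambda_0y|\le\frac18$ for $t\ge1$.

For almost every $t$, the coefficients $(a_k,F_k)(t,\cdot)$ are eventually independent of $k$. Call the limit $(a,F)$, and set it equal to $(1,0)$ at the remaining times. Then $\frac12\le a\le\frac32$, and the $\alpha$-H\"older seminorm of $a(t,\cdot)$ is at most $2$. By \eqref{source}, any weak-$*$ limit point $\rho$ of $(\tilde\rho_k)$ in $L^\infty$ is a weak solution of \eqref{fp} with $\rho(0)=0$. It satisfies $|\rho|\le\frac12$, and it is not zero.

\medskip\noindent\emph{Step 5: return to the SDE.}
Constants solve \eqref{fp}, and \eqref{fp} preserves mass. So $(2\pi)^{-2}$ and $(2\pi)^{-2}(1+\rho)$ are two different probability solutions with the same initial value, and we may take them weakly continuous in time. The superposition principle \cite[Theorem 2.6]{Fi}, \cite[Theorem 2.5]{Tr} states that every weakly continuous probability solution of a Fokker--Planck equation with bounded Borel coefficients is the family of marginals of a solution to the martingale problem. It applies to the torus through its embedding in $\R^4$.

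Condition on the initial point and lift the paths to $\R^2$. We find a point $(x_0,y_0)$ from which
\[
dX_t=\sqrt{2a(t,Y_t)}\,dW_t,\qquad dY_t=F(t,X_t)\,dt
\]
has two weak solutions with different laws. After a translation, $x_0=0$. Let $D=\{F=1\}$, and let $\ell(t)$ be the total length of the transport slots within $[0,t]$. Then $Y_t=y_0+2A_t-\ell(t)$, where $A_t=\int_0^t\I_D(s,X_s)ds$. The theorem follows with $\sigma(t,r)=\sqrt{2a(t,y_0+2r-\ell(t))}$.\qed

\subsection{Auxiliary results}

\begin{lem}\label{lem:fisher}
(i) For $0<s\le1$ and $N>0$, there are a vector field $B$ and a matrix field $r$ such that
\[
\partial_j\rho_s=\rho_sB^j+\partial_lr^{jl},\qquad\int|B|^2\rho_s+N\|r\|_p\lesssim1+I(s,N).
\]
(ii) Let $N\ge1$, and let $v$ be bounded and bounded away from zero, with $\nabla v\in L^2(Q)$. Then
\[
J(N)\lesssim1+\int\frac{|\nabla v|^2}v+N^{1+\eps}\|\rho_{1/N}-v\|_p .
\]
\end{lem}

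\begin{proof}
(i) Put $I'=1+I(s,N)$. Apply the definition of $I$ to $\pm g/t$, where $t=\|\nabla g\|_q/N+\|g\|_{L^2(\rho_s)}/\sqrt{I'}$. This gives
\[
\Big|\int\rho_s\dv g\Big|\le2\sqrt{I'}\,\|g\|_{L^2(\rho_s)}+\frac{2I'}N\|\nabla g\|_q .
\]
By the Hahn--Banach theorem, this functional extends from the pairs $(g,\nabla g)$ to $L^2(\rho_s)\times L^q$ with the same bound. The Riesz representation theorem provides $B$ and $r$.

(ii) Write $\rho=\rho_{1/N}$ and let $\|\nabla g\|_q\le N$. Let $\tilde g$ be the projection of $g$ onto the ball of radius $\Lambda$, where $\Lambda^2=4dN^{1+\eps}$. Then $|\nabla\tilde g|\le|\nabla g|$, and $\nabla\tilde g=\nabla g$ almost everywhere on $\{|g|\le\Lambda\}$. Consequently
\[
\dv g\le\dv\tilde g+\tfrac12|g|^2+2d\,|\nabla g|\,\I_{\{|\nabla g|>N^{1+\eps}\}}.
\]
By the H\"older and Chebyshev inequalities and \eqref{apriori}, the integral of the last term against $\rho$ is at most
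\[
CN^n\big(N^{q-(1+\eps)(q-d-1)}\big)^{1/(d+1)}=CN^{\eps-1}\le C .
\]
For the first term,
\begin{align*}
\int\rho\dv\tilde g&\le-\int\nabla v\cdot\tilde g+CN\|\rho-v\|_p\\
&\le\frac12\int\frac{|\nabla v|^2}v+\frac12\int\rho|g|^2+C(N+\Lambda^2)\|\rho-v\|_p .
\end{align*}
Adding these bounds proves the claim.
\end{proof}

In the next lemma $z$ is fixed, and norms are taken over $(0,T)\times\T^d$.

\begin{lem}\label{lem:par}
Let $B$ be bounded, $\lambda\ge0$, $S,\Gamma,f\in L^p$, and let $\nu$ be a finite measure on $\T^d$. The problem
\[
\D_Bv+\lambda v=\partial_i\partial_jS^{ij}+\dv\Gamma+f,\qquad v(0)=\nu,
\]
has a unique distributional solution $v\in L^p$. It depends continuously in $L^p$ on $f\in L^p$ and on $\nu\ge0$, for the weak topology of measures. There is a constant $C_0$ such that, if $\nu=0$ and $\lambda\ge C_0(1+\|B\|_\infty^2)$,
\[
\|v\|_p\lesssim\|S\|_p+\lambda^{-1/2}\|\Gamma\|_p+\lambda^{-1}\|f\|_p .
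\]
\end{lem}

\begin{proof}
The matrix $a_\delta$ is uniformly elliptic, Lipschitz in $x$ and measurable in $t$. By Krylov's theorem \cite{K07}, for large $\lambda$ and $\varphi\in L^q$, the problem
\[
-\partial_tu-a_\delta^{ij}\partial_i\partial_ju+\lambda u=\varphi,\qquad u(T)=0,
\]
has a unique solution in $W^{1,2}_q$, and
\[
\lambda\|u\|_q+\sqrt\lambda\,\|\nabla u\|_q+\|\nabla^2u\|_q+\|\partial_tu\|_q\lesssim\|\varphi\|_q .
\]
The theorem is stated on $\R^d$; the periodic case follows by a cut-off and the method of continuity. A term $B\cdot\nabla u$ is absorbed when $\lambda\ge C_0(1+\|B\|_\infty^2)$. Other values of $\lambda$ are reached by multiplying $u$ by an exponential in time. Since $q>d+2$, the function $u(0,\cdot)$ stays in a compact subset of $\mathcal C(\T^d)$ when $\|\varphi\|_q\le1$. All assertions now follow by duality.
\end{proof}

\begin{lem}\label{lem:entropy}
Let $w=(w_1,\dots,w_l)$, where the functions $w_k\in L^p(Q)$ solve
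\[
\D_{B_k}w_k=f_k\in L^p(Q),\qquad w_k(0)=\delta_{x_0}\otimes P_\delta(\cdot-y_0),
\]
with $B_k$ bounded. Let $\Psi\ge0$ be a convex Lipschitz function of class $\mathcal C^2$ on $\R^l$, with $(1+|v|)|D^2\Psi(v)|$ bounded. Let $\Psi_0$ be the supremum of $\int_{\T^d\times\T^n}\Psi(\nu,\dots,\nu)$ over smooth probability densities $\nu$. Put $c^i=\partial_ja_\delta^{ij}$, $V_i=((c^i+B_k^i)w_k)_{k\le l}$ and
\[
\mathcal R(\tau)=\Psi_0+\int_{Q_\tau}\big(K\,D^2\Psi(w)[V_i,V_i]+D\Psi(w)\cdot f\big).
\]
Then $\int_{\T^d\times\T^n}\Psi(w(\tau))\le\mathcal R(\tau)$ for almost every $\tau$. If $l=1$ and $\Psi''(r)=1/r$ on a compact interval of $(0,\infty)$, then the projection $v$ of $w$ onto that interval satisfies $\int|\nabla v|^2/v\le2K\mathcal R(T)$.
\end{lem}

\begin{proof}
Replace $\delta_{x_0}$ by a smooth probability density, the same for all components, and replace $f$ by a bounded function. For each $z$, the solution $\tilde w$ is then the energy solution of
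\[
\partial_t\tilde w_k=\dv\big(a_\delta\nabla\tilde w_k+(c+B_k)\tilde w_k\big)+\tilde f_k .
\]
The chain rule, \A{UE} and Young's inequality for the non-negative form $D^2\Psi$ give
\[
\int_{\T^d\times\T^n}\Psi(\tilde w(\tau))+\frac1{2K}\int_{Q_\tau}D^2\Psi(\tilde w)[\partial_i\tilde w,\partial_i\tilde w]\le\tilde{\mathcal R}(\tau),
\]
where $\tilde{\mathcal R}$ is defined with $\tilde w$ and $\tilde f$. When the approximation is removed, $\tilde w\to w$ in $L^p(Q)$ by Lemma \ref{lem:par}. The term containing $V_i$ is a continuous function of $\tilde w$ with linear growth, and $D\Psi$ is bounded and continuous, so $\tilde{\mathcal R}(\tau)\to\mathcal R(\tau)$. The first assertion follows along a subsequence. The second follows from the lower semicontinuity of $\|\nabla\sqrt v\|_2$.
\end{proof}

\end{document}
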